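\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\newcommand{\bfk}{{\mathbf{k}}}
\newcommand{\bfq}{{\mathbf{q}}}
\newcommand{\bfu}{{\mathbf{u}}}
\newcommand{\bfv}{{\mathbf{v}}}
\newcommand{\bfN}{{\mathbf{N}}}
\newcommand{\bftau}{{\boldsymbol{\tau}}}
\newcommand{\calG}{{\mathcal{G}}}
\newcommand{\calQ}{{\mathcal{Q}}}

\begin{document}

\title{Elastic constants as determined by a confocal slice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
  Thermal fluctuations in one plane of a colloidal crystal are usually
  interpreted with an isotropic approximation, which yields two averaged
  moduli. We determine what the exact anisotropic fluctuations contain. We
  prove that the in-plane correlations on any plane fix all three constants of
  any stable cubic crystal. For a generic solid without symmetry they fix
  exactly 18 combinations of the 21 constants, and we identify the remaining
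  freedom. A second slice, or the normal component of the displacement, removes
  it.
}
\maketitle

Confocal microscopy follows individual particles deep inside a colloidal solid,
and the correlations of their displacements measure its elastic Green function.
Since a volume is hard to scan before the particles move, experiments often
record only one plane, and only the two components of the motion that lie in
it~\cite{ghosh,kaya}. The unseen material on either side still governs these
fluctuations. One would like to know how much of its elasticity can be
recovered.

Lemarchand, Maggs and Schindler~\cite{LMS} showed that the effective stiffness
of a slice is linear in the wavenumber~$q$. For a cubic crystal with Lam\'e
constants $\lambda,\mu$ and anisotropy~$\nu$ they obtained
\begin{equation}
  \label{eq:LMS}
  \omega_\perp^2 = 2\tilde\mu\,q,\qquad
  \omega_\parallel^2 =
  \frac{4\tilde\mu(\tilde\lambda+2\tilde\mu)}{\tilde\lambda+3\tilde\mu}\,q,
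\end{equation}
with Fedorov's averages $\tilde\lambda=\lambda+\nu/5$ and
$\tilde\mu=\mu+\nu/5$. This approximation is uncontrolled, and it gives two
numbers for three unknowns. Schindler and Maggs~\cite{SM} then treated the
anisotropy numerically, with exact results in situations of high symmetry, and
Hasan and Maloney~\cite{HM} computed the projected spectrum of a lattice model.
Both studies found the $(1,1,1)$ slice to be nearly isotropic, so that it is not
evident that a third constant is present in the data at all.

The direct problem is classical~\cite{stroh,ting}. Related inverse problems have
recently been studied through the algebra of the Christoffel matrix, an idea
that we also use. Their data are a piece of the slowness surface~\cite{dehoop},
or the relation between all components of displacement and traction on a
boundary, either dynamic~\cite{ISSW} or static~\cite{DD}. A slice supplies only
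a real, static $2\times2$ matrix. To our knowledge no uniqueness theorem was
available for such data.

This letter gives two theorems, stated as Results~A and~B below. The first is
that {\it a slice of a generic solid determines its elastic tensor up to the
shears and stretches that leave the plane fixed}. The second needs no genericity:
{\it every slice of every stable cubic crystal determines $\lambda$, $\mu$
and~$\nu$}. Both rest on the same principle. The slice correlation is a sum over
three of the six roots of a polynomial. Continuation to complex directions
of~$\bfq$ permutes the roots, and so allows their contributions to be separated.

We first write down the exact correlations and their invariances. We then invert
them for a general solid, and specialize to cubic crystals. Finally we examine
the sensitivity of the inversion to errors. We work throughout in linear
continuum elasticity, with $k_BT=1$.

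\medskip
Consider a homogeneous solid with elastic tensor~$C$. We assume that it is
stable, meaning that $C$ is positive definite on symmetric strains. Its
Christoffel matrix is $D_{ik}(\bfk)=C_{ijkl}k_jk_l$, and we set
\begin{equation}
  \calG=D^{-1},\quad \Delta=\det D,\quad
  W(\bfu,\bfk)=\bfu\cdot D(\bfk)\bfu .
\end{equation}
The form $W$ determines~$C$, and the index symmetries of $C$ give
\begin{equation}
  \label{eq:swap}
  W(\bfu,\bfk)=W(\bfk,\bfu).
\end{equation}
Let $\bfN$ be the unit normal of the slice, and write
$\bfk=\bfq+p\bfN=(\bfq,p)$. A subscript $\parallel$ on a matrix denotes its
in-plane $2\times2$ block. Restriction to the plane is integration over~$p$, so
that the observed correlation matrix is~\cite{SM}
\begin{equation}
  \label{eq:Q}
  \calQ(\bfq)=\int_{-\infty}^{\infty}\frac{dp}{2\pi}\,\calG_\parallel(\bfq,p)
  =i\sum_{\operatorname{Im}p_j>0}R_j(\bfq).
\end{equation}
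Here the $p_j$ are the distinct roots of the sextic $\Delta(\bfq,p)$, and $R_j$
is the residue of $\calG_\parallel$ at~$p_j$. As $\calG=O(p^{-2})$, the sum of
all the residues is zero. The eigenvalues of $\calQ^{-1}$ are the quantities
$\omega^2$ of Eq.~\eqref{eq:LMS}. The matrix $\calQ$ is real analytic and
homogeneous of degree~$-1$, so it is enough to know it on an arc of directions.

For a cubic crystal, with $\kappa=\lambda+\mu$,
\begin{equation}
  \label{eq:cubicD}
  D=\mu k^2\,\mathbf{1}+\kappa\,\bfk\bfk^T
    +\nu\operatorname{diag}(k_1^2,k_2^2,k_3^2),
\end{equation}
and stability means $\mu>0$, $2\mu+\nu>0$ and $3\lambda+2\mu+\nu>0$.
Equation~\eqref{eq:Q} is elementary when $\bfq$ and $\bfN$ span a mirror plane.
The substitution $p=q\tan\psi$ turns $2\pi q\calQ$ into the integral of $\calG$
over a unit half-circle in that plane, so we may choose its axes freely. In a
mirror plane of type $\{100\}$ we take the cube axes. In the mirror plane
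$(1,\bar1,0)$ we take $[110]$ and $[001]$, in this order. At the wavevector
$(1,t)$ the matrix $D$ splits into
\[
  \mu_1+\mu t^2
  \quad\text{and}\quad
  \begin{pmatrix} L_1+\mu t^2&\kappa t\\ \kappa t&\mu+L_2t^2\end{pmatrix}.
\]
Here $L_2=\lambda+2\mu+\nu$. The pair $(\mu_1,L_1)$ equals $(\mu,L_2)$ in the
first case and $(\mu+\nu/2,L_2-\nu/2)$ in the second. We invert and use
\[
  \int_{-\infty}^\infty\frac{(n_0+n_2t^2)\,dt}{d_0+d_2t^2+d_4t^4}
  =\pi\,\frac{n_0/\sqrt{d_0}+n_2/\sqrt{d_4}}{(d_2+2\sqrt{d_0d_4})^{1/2}} .
\]
With $M=\mu+\sqrt{L_1L_2}$, and $\varphi$ the angle from the first axis
to~$\bfq$, the exact counterparts of Eq.~\eqref{eq:LMS} are\footnote{The matrix
$2q\calQ$ is a block of the Barnett--Lothe tensor~$H$, and
Eqs.~\eqref{eq:mirror} are cases of its known orthotropic form~\cite{ting}. The
transverse law for $\{100\}$ mirrors appears in~\cite{SM}.}
\begin{equation}
  \label{eq:mirror}
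  \begin{aligned}
    \omega_\perp^2&=2\sqrt{\mu\mu_1}\;q,\\
    \omega_\parallel^2&=
    \frac{2\sqrt{\mu(1-\kappa^2/M^2)}}
         {\cos^2\!\varphi/\sqrt{L_1}+\sin^2\!\varphi/\sqrt{L_2}}\;q .
  \end{aligned}
\end{equation}
Take the hard-sphere values $(\lambda,\mu,\nu)=(42.8,51.8,-53.8)$ of~\cite{LMS}.
On the $(1,1,1)$ slice along $[11\bar2]$, where $\cos^2\varphi=1/3$, the
prefactors are $71.8$ and $115.1$, whereas Eq.~\eqref{eq:LMS} gives $82.1$ and
$120.7$. On the $(0,0,1)$ slice along $[100]$ they are $103.6$ and $104.7$, which
accounts for the near degeneracy noticed in~\cite{SM}.

\medskip
We now turn to the inverse problem for an arbitrary solid. Some information is
always lost. Consider the three-parameter group of real maps
\begin{equation}
  \label{eq:g}
  g(\bfq,p)=(\bfq,\;sp+\bftau\cdot\bfq),\qquad s\neq0,
\end{equation}
and define a stable tensor $C^g$ by the affine transformation~\cite{pouya}
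\begin{equation}
  \label{eq:gauge}
  W^g(\bfu,\bfk)=|\det g|^{-1}\,W(g\bfu,g\bfk).
\end{equation}
In real space this shears and stretches the solid while fixing each point of the
slice. Since $g$ does not change in-plane components,
$\calG^g_\parallel(\bfk)=|s|\,\calG_\parallel(g\bfk)$. A change of variable in
Eq.~\eqref{eq:Q} gives $\calQ^g=\calQ$.

To show that nothing else is lost we need two hypotheses. We call $C$
\emph{nonsingular} if $\nabla\Delta\ne0$ for all complex $\bfk\neq0$. The
equation $\Delta=0$ then defines a smooth, irreducible projective curve of genus
ten. This property is generic: it fails on the zero set of a polynomial in~$C$,
and the cubic examples below show that this polynomial is not identically zero.
We call the slice \emph{exceptional} if either
\begin{equation}
  \label{eq:E1}
  \Delta(\bfq,\bftau\cdot\bfq-p)=\Delta(\bfq,p)
\end{equation}
for some real $\bftau$, or
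\begin{equation}
  \label{eq:E2}
  \Delta(\bfq,p)=y(\bfq,p)^2+f(\bfq)
\end{equation}
for some real cubic form $y$ and sextic form~$f$. Otherwise the slice is
\emph{ordinary}.

A nonsingular solid has finitely many exceptional slices. Indeed, the curve has
finitely many automorphisms, and the reflection in Eq.~\eqref{eq:E1}
determines~$\bfN$. In Eq.~\eqref{eq:E2} the six linear factors of $f$ are
distinct, since a repeated factor would produce a singular point where it meets
$y=0$. Each factor defines a line through the projective point $\bfN$ on which
$\Delta$ is a perfect square. Such a line is a bitangent or an inflectional
tangent, and these are finite in number.

Suppose from now on that $C$ is nonsingular, that the slice is ordinary, and
that a stable tensor $C'$ gives $\calQ'=\calQ$. Nothing else is assumed
about~$C'$. The reconstruction proceeds along the chain
\begin{equation}
  \calQ\;\longrightarrow\;\{R_j\}\;\longrightarrow\;\calG_\parallel
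  \;\longrightarrow\;D\;\longrightarrow\;C .
\end{equation}
Put $\bfq=(1,t)$ with $t$ complex, and remove the finitely many $t$ at which
distinct roots of $\Delta$, or of $\Delta'$, merge. The group $\Gamma$ of loops
based at a real value of $t$ permutes the six roots~$p_j$. It also permutes the
distinct roots~$p'_j$, and each residue follows its root.

We shall twice use the following fact. Let an analytic function of $\bfq$ and of
a root $p_j$ be single valued on the curve, homogeneous of degree one, and
bounded by a multiple of~$|\bfq|$. Then it has the form
\begin{equation}
  \label{eq:linear}
  s\,p_j+\bftau\cdot\bfq
\end{equation}
with complex constants $s,\bftau$. The reason is that its singularities are
removable, so that it is a section of $\mathcal{O}(1)$. On a smooth plane curve
of degree six every such section is a linear form
(\cite{hartshorne}, Exercise~III.5.5).

We first show that {\it $\Gamma$ is doubly transitive on the~$p_j$}.\footnote{For
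a general plane this also follows from the uniform position
principle~\cite{pirola}. We need the explicit criterion in order to treat
crystallographic planes. Galois theory was applied to the elastic sextic by
Head~\cite{head}.} It is transitive because $\Delta$ is irreducible. The
primitive permutation groups of degree six are $\mathrm{PSL}_2(5)$,
$\mathrm{PGL}_2(5)$, $A_6$ and $S_6$, and all are doubly
transitive~\cite{dixon}. It remains to exclude invariant partitions of the roots
into pairs or triples.

If there are three pairs, the partner of $p_j$ has the form~\eqref{eq:linear}.
This map is an involution other than the identity, so $s=-1$. The sum of all the
roots is then $3\bftau\cdot\bfq$, so $\bftau$ is real and Eq.~\eqref{eq:E1}
holds.

If there are two triples, write the monic cubics in $p$ having these roots as
$y_0\pm r$. Up to a positive factor, $\Delta=y_0^2-r^2$. Both $y_0$ and $r^2$ are
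single valued, and hence are forms in $(\bfq,p)$. Since $r^2$ is a square as a
polynomial in~$p$, we have $r^2=\phi(\bfq)\,r_0(\bfq,p)^2$ with forms $\phi$
and~$r_0$. If $r_0$ depended on~$p$, a common zero of $y_0$ and $r_0$ would be a
singular point. Thus $r^2$ depends only on~$\bfq$. This determines $y_0$
uniquely, so $y_0$ is real and Eq.~\eqref{eq:E2} holds. Neither case can occur on
an ordinary slice.

Double transitivity implies a rigidity property. For any map~\eqref{eq:g}, even
with complex coefficients,
\begin{equation}
  \label{eq:rigid}
  \Delta\circ g\propto\Delta\quad\Longrightarrow\quad g=1 .
\end{equation}
Such a map permutes the roots and commutes with~$\Gamma$. The stabilizer of $p_j$
therefore fixes the image of~$p_j$, but it fixes no root other than~$p_j$. Thus
$g$ fixes all six roots, and is the identity.

We can now separate the residues. Let $E$ be the space of coefficient vectors
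$(c_1,\dots,c_6)$ modulo constant vectors. By double transitivity it is an
irreducible representation of~$\Gamma$, of dimension five. The map
$(c_j)\mapsto\sum_jc_jR_j$ is well defined on $E$ and commutes with~$\Gamma$. It
is nonzero because its image contains~$\calQ$. It is therefore an isomorphism
onto the span $V$ of the analytic continuations of~$\calQ$.

The corresponding space $E'$ for $C'$ has dimension at most five. Its image is
invariant and contains $\calQ'=\calQ$, so it contains~$V$. Hence $\Delta'$ also
has six distinct roots, and $E'\simeq V\simeq E$. The two permutation actions
then have the same character. It follows that $\Gamma$ is transitive on
the~$p'_j$, and has exactly two orbits on the pairs $(p_i,p'_j)$.

In one of these orbits each $p'_j$ is paired with $n$ of the~$p_i$, where
$1\le n\le3$. By double transitivity, every ordered pair of distinct roots of
$\Delta$ shares the same number $\ell$ of partners. Counting gives
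$6n(n-1)=30\ell$, which forces $n=1$. We can thus label the roots so that
$\Gamma$ permutes the $p_j$ and the $p'_j$ identically. By Schur's lemma,
$R'_j=c_0R_j$ for a single nonzero constant~$c_0$.

With this labelling $p'_j$ is single valued on the curve. It is a root of
$\Delta'$, whose coefficient of $p^6$ is a nonzero constant, so it is
$O(|\bfq|)$. Equation~\eqref{eq:linear} gives $p'_j=sp_j+\bftau\cdot\bfq$, with
$s\neq0$ since the roots are distinct. In other words
$\Delta'\circ g\propto\Delta$. The same holds for the complex conjugate~$\bar g$,
and Eq.~\eqref{eq:rigid} applied to $g^{-1}\bar g$ shows that $g$ is real.

As functions of~$p$, the matrices $\calG'_\parallel(g\bfk)$ and
$\calG_\parallel(\bfk)$ have the same simple poles, with proportional residues,
and both vanish at infinity. They are therefore proportional. Integration over
$p$ fixes the factor:
\begin{equation}
  \label{eq:sameG}
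  |s|\,\calG'_\parallel(g\bfk)=\calG_\parallel(\bfk).
\end{equation}
After replacing $C'$ by $(C')^g$, we may assume that
$\calG'_\parallel=\calG_\parallel$ and $\Delta'\propto\Delta$.

It remains to recover the unobserved row of~$D$. Write
\[
  D=\begin{pmatrix}D_\parallel&\bfv\\ \bfv^T&d\end{pmatrix},
\]
so that
\begin{equation}
  \label{eq:schur}
  \det\calG_\parallel=\frac{d}{\Delta},\qquad
  \calG_\parallel^{-1}=D_\parallel-\frac{\bfv\bfv^T}{d}.
\end{equation}
The first identity gives $d'=\sigma_0^2d$ for a real constant~$\sigma_0\ne0$. The
second gives $\bfv'\bfv'^T\equiv\sigma_0^2\,\bfv\bfv^T$ modulo~$d$. Now $d$ is a
positive definite quadratic form in three variables, and so is irreducible.
Consequently $\bfv'\equiv\sigma_0\bfv$ modulo~$d$, for a suitable sign
of~$\sigma_0$. Comparing degrees, $\bfv'=\sigma_0(\bfv+d\,\bftau_0)$ with a
constant real vector~$\bftau_0$. Equation~\eqref{eq:schur} then gives
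\[
  D'_\parallel=D_\parallel+\bfv\bftau_0^T+\bftau_0\bfv^T+d\,\bftau_0\bftau_0^T .
\]
These relations say that $W'(\bfu,\bfk)=W(h\bfu,\bfk)$, where $h$ is the
map~\eqref{eq:g} with parameters $\sigma_0,\bftau_0$. Both $W$ and $W'$ obey
Eq.~\eqref{eq:swap}, so
\begin{equation}
  \label{eq:h}
  W(h\bfu,\bfk)=W(\bfu,h\bfk).
\end{equation}
Taking determinants of these quadratic forms in $\bfu$ gives
$\sigma_0^2\Delta=\Delta\circ h$. By Eq.~\eqref{eq:rigid}, $h=1$. We have proved
the following.

\smallskip\noindent
{\bf Result A.} {\it Let $C$ be stable and nonsingular, and let the slice be
ordinary, as all but finitely many are. A stable tensor has the same in-plane
correlations as $C$ if and only if it equals $C^g$ for a map of the
form~\eqref{eq:g}.}
\smallskip

By Eq.~\eqref{eq:rigid}, different $g$ give different tensors. The slice thus
measures exactly $21-3=18$ combinations of the constants.

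There are two ways to obtain the other three. Suppose first that the normal
displacement is also recorded. The argument leading to Eq.~\eqref{eq:sameG} then
applies to the full $3\times3$ matrices, and gives
$W'(\bfu,\bfk)=|s|\,W(\bfu,g^{-1}\bfk)$. Equation~\eqref{eq:swap} implies
Eq.~\eqref{eq:h} with $h=g^{-1}$, so that $g=1$. {\it All three displacement
components on one ordinary slice determine all 21 constants.}

Suppose instead that the in-plane motion is recorded on two ordinary slices with
independent normals $\bfN_1,\bfN_2$. Then $C'=C^{g_1}=C^{g_2}$. Extending
Eq.~\eqref{eq:gauge} to all invertible maps, $h=g_1g_2^{-1}$ satisfies $C^h=C$.
There are finitely many such maps, since each induces an automorphism of the
curve and the only scalar ones are~$\pm1$. The range of $h-1$ lies in the span of
$\bfN_1$ and~$\bfN_2$. For almost every pair of normals this excludes all
$h\ne1$. Then $g_1=g_2$, and the range of $g_1-1$ lies along both normals, so
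$g_1=1$. {\it For a nonsingular solid, almost every pair of slices determines all
21 constants.}

\medskip
Cubic crystals are not generic, and neither are the planes on which they are
observed, so for them we must decide both hypotheses. Let $S_1,S_2,S_3$ be the
elementary symmetric functions of $X_i=k_i^2$. Equation~\eqref{eq:cubicD} gives
\begin{equation}
  \label{eq:abc}
  \begin{gathered}
    \Delta=aS_1^3+bS_1S_2+cS_3,\qquad a=\mu^2(\mu+\kappa+\nu),\\
    b=\mu\nu(\nu+2\kappa),\qquad c=\nu^2(\nu+3\kappa).
  \end{gathered}
\end{equation}
Stability implies $a>0$, $\nu+2\kappa>0$ and $\nu+3\kappa>\mu$. For $\nu\neq0$ we
therefore have $b\ne0$ and $c>0$.

We claim that {\it a stable cubic crystal with $\nu\kappa\neq0$ is nonsingular}.
A singular point with $k_3=0$ would be a multiple root of the binary sextic
$S_1(aS_1^2+bS_2)$. This requires $ab(4a+b)=0$, whereas
$4a+b=\Delta(1,1,0)/2>0$. Away from the coordinate planes we can use the $X_i$ as
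variables, and
\[
  \frac{\partial\Delta}{\partial X_1}-\frac{\partial\Delta}{\partial X_2}
  =(X_2-X_1)(bS_1+cX_3),
\]
with its permutations. At a singular point the $X_i$ cannot all be distinct,
since they would all equal $-bS_1/c$. They cannot all be equal, since
$\Delta(1,1,1)>0$. So we may take $X_1=X_2\ne X_3$, and then $bS_1+cX_1=0$. Up to
scale, $(X_1,X_2,X_3)=(-b,-b,c+2b)$. At this point
\begin{align*}
  \Delta&=c\,(ac^2-b^3-b^2c)\\
  &=-\tfrac13c\mu^2\nu^3\kappa^2\bigl[\mu\nu+(\nu+3\kappa)(8\mu+3\nu)\bigr].
\end{align*}
By stability the bracket exceeds $\mu\nu+\mu(8\mu+3\nu)=4\mu(2\mu+\nu)>0$. Hence
$\Delta\neq0$, which proves the claim.

We next show that for these crystals {\it every slice is ordinary unless $\bfN$
is of type $\langle100\rangle$ or $\langle110\rangle$}. The real linear maps
preserving the positive form $\Delta$ make up a compact group. This group
preserves a Euclidean metric, which must be the usual one because the cubic group
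$O_h$ acts irreducibly. The only closed subgroups of $O(3)$ containing $O_h$ are
$O_h$ and $O(3)$, and $\Delta$ is not isotropic. The group is therefore~$O_h$. In
particular, Eq.~\eqref{eq:E1} can hold only if $\bfN$ is normal to one of the
nine mirrors of the cube.

Now suppose that Eq.~\eqref{eq:E2} holds, with $\bfN$ not a cube axis. We label
the axes so that $N_1\neq0$, and put $x=k_1$. Choose real linear forms $w,z$ in
$(k_2,k_3)$, with $z\neq0$, $z(\bfN)=0$ and $w(\bfN)=N_1$. Then $f$ is a form in
$w-x$ and~$z$. It is positive definite, because $y$ has a real root $p$ for each
real~$\bfq$. We multiply $\Delta$, and with it $a,b,c$, by a positive constant,
and add a multiple of $z$ to~$w$, so that
\[
  f(Y,z)=Y^6+\sum_{n=0}^4f_nY^nz^{6-n},\qquad Y=w-x .
\]
Split $y=y_e+y_o$ into its even and odd parts in~$x$. As $\Delta$ is even in~$x$,
\begin{align}
  4y_ey_o&=f(w+x,z)-f(w-x,z),\label{eq:odd}\\
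  \Delta&=y_e^2+y_o^2+\tfrac12\bigl[f(w+x,z)+f(w-x,z)\bigr].\label{eq:even}
\end{align}
The $x^5$ term of Eq.~\eqref{eq:odd} shows that, up to a common sign,
\[
  y_o=\sqrt A\,x(x^2+P),\qquad y_e=(3wx^2+T)/\sqrt A .
\]
Here $A>0$, and $P,T$ are forms in $(w,z)$ of degrees two and three. The $x^3$
and $x$ terms give
\begin{align*}
  3wP+T&=10w^3+2f_4wz^2+\tfrac12f_3z^3,\\
  PT&=3w^5+2f_4w^3z^2+\tfrac32f_3w^2z^3+f_2wz^4+\tfrac12f_1z^5 .
\end{align*}
The leading coefficients in $w$ of $P$ and $T$ are thus $(3,1)$ or $(1/3,9)$. In
both cases the terms linear in $z$ must vanish. Matching the remaining terms
leaves two possibilities, with a real parameter~$m$:
\begin{align*}
  \text{(i)}\;\;&P=3w^2+mz^2,\quad T=w^3+mwz^2+\tfrac12f_3z^3,\\
  &f_4=2m,\quad f_2=m^2;\\
  \text{(ii)}\;\;&P=\tfrac13w^2+mz^2,\quad T=9w^3+9mwz^2,\\
  &f_4=6m,\quad f_3=0,\quad f_2=9m^2 .
\end{align*}
We compare Eq.~\eqref{eq:even} with Eq.~\eqref{eq:abc}, using
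$\sigma=k_2^2+k_3^2$ and $\xi=k_2^2k_3^2$. The coefficients of $x^6$, $x^4$,
$x^2$ and $x^0$ give
\begin{subequations}
\begin{align}
  a&=A+1,\label{eq:x6}\\
  (3a+b)\sigma&=2AP+(9/A+15)w^2+f_4z^2,\label{eq:x4}\\
  (3a+b)\sigma^2&+(b+c)\xi=AP^2+6wT/A+15w^4\notag\\
  &\qquad+6f_4w^2z^2+3f_3wz^3+f_2z^4,\label{eq:x2}\\
  a\sigma^3+b\sigma\xi&=T^2/A+f(w,z).\label{eq:x0}
\end{align}
\end{subequations}
The right side of Eq.~\eqref{eq:x4} has a positive $w^2$ term and no $wz$ term.
We can therefore rescale $z$ so that $w^2+z^2=\rho\sigma$ with $\rho>0$. The
coefficients of $w^2$ and $z^2$ in Eq.~\eqref{eq:x4} are then equal. So are those
of $w^4$ and $z^4$ in Eq.~\eqref{eq:x2}, whose left side is invariant under a
quarter turn. In case~(i) these two conditions read $m=3+9/(2A)$ and $m^2=9+6/A$,
which are incompatible. In case~(ii) they read
\begin{align*}
  (2A+6)\,m&=2A/3+9/A+15,\\
  (A+9)\,m^2&=A/9+54/A+15 .
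\end{align*}
Eliminating $m$ gives
\[
  (A-3)(116A^3+837A^2+810A+729)=0 ,
\]
so that $A=3$ and $m=5/3$. Equations~\eqref{eq:x6}--\eqref{eq:x2} become $a=4$,
$3a+b=20\rho$ and
\begin{equation}
  \label{eq:last}
  20\rho\,\sigma^2+(b+c)\xi=\tfrac{100}3\rho^2\sigma^2+\tfrac{80}3w^2z^2 .
\end{equation}
Since $w^2z^2$ is a combination of $\sigma^2$ and~$\xi$, the lines $w=0$ and
$z=0$ are either the cube axes or the diagonals of the $(k_2,k_3)$ plane. For the
axes, Eq.~\eqref{eq:last} gives $\rho=3/5$, while Eq.~\eqref{eq:x0} at $z=0$
requires $28\rho^3=4$, a contradiction. For the diagonals,
$w^2z^2=\rho^2(\sigma^2/4-\xi)$. This gives $\rho=1/2$, $b=-2$ and $c=-14/3$,
contrary to $c>0$. Equation~\eqref{eq:E2} is thus excluded.

Now let two stable cubic crystals $C,C'$ give the same~$\calQ$. There are three
cases.

First, suppose that $\bfN$ is not of type $\langle100\rangle$ or
$\langle110\rangle$, and that one crystal, say~$C$, has $\nu\kappa\ne0$. Result~A
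gives $C'=C^g$. If $O'_h$ is the cubic group of~$C'$, in whatever orientation,
then $gO'_hg^{-1}$ preserves $\Delta$ and so consists of orthogonal maps. Thus
$g^Tg$ commutes with $O'_h$, and is a multiple of the identity. Since $g$ has the
eigenvalue~$1$, it is orthogonal. The only orthogonal maps~\eqref{eq:g} are the
identity and the reflection in the slice. Neither changes $\lambda$, $\mu$
or~$\nu$.

In the other two cases we take the crystals to have the same axes. If $\bfN$ is
of type $\langle100\rangle$ or $\langle110\rangle$, it lies in a mirror plane of
each kind. The two transverse prefactors in Eq.~\eqref{eq:mirror} are $2\mu$ and
$2\sqrt{\mu(\mu+\nu/2)}$, and they give $\mu$ and~$\nu$. The constant $\lambda$
follows from
\[
  \frac{\partial}{\partial\lambda}\,\bfq\cdot\calQ\bfq
  =-\int\frac{dp}{2\pi}\,(\bfq\cdot\calG\bfk)^2<0 .
\]

Finally, suppose that $\bfN$ is not of these types and that both crystals have
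$\nu\kappa=0$. If $\nu=0$, the slice is isotropic, and Eq.~\eqref{eq:LMS} is
exact and determines $\lambda$ and~$\mu$. If $\kappa=0$, stability gives
$\nu>\mu$, and $D$ is diagonal. For a unit vector $\bfq$ at angle~$\theta$,
\[
  \operatorname{tr}\calQ=\sum_{i=1}^3
  \frac{(1-N_i^2)/(2\sqrt\mu)}
       {\sqrt{\mu+\nu N_i^2+\nu(1-N_i^2)\cos^2(\theta-\theta_i)}},
\]
where $\theta_i$ is the direction of the projected $i$th axis. The singularities
closest to the real $\theta$ axis have $|\operatorname{Im}\theta|=\eta$, with
\[
  \sinh^2\eta=\frac{\mu/\nu+N_0^2}{1-N_0^2},\qquad N_0^2=\min_iN_i^2 .
\]
They cannot cancel, because terms that are singular at the same point are
identical. Their presence distinguishes this case from $\nu=0$. Their position
fixes $\mu/\nu$, and the amplitude of $\calQ$ then fixes~$\mu$. This completes
the proof of the following.

\smallskip\noindent
{\bf Result B.} {\it For a stable cubic crystal with given axes, the in-plane
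correlations on any plane determine $\lambda$, $\mu$ and~$\nu$. If
$\nu(\lambda+\mu)\ne0$ and the normal is not of type $\langle100\rangle$ or
$\langle110\rangle$, the axes need not be given. They are then also determined,
up to reflection in the slice.}

\medskip
Measured correlations are not exact, so we also ask how errors propagate. Fix the
axes and the slice, and let $\|\cdot\|$ be the $L^2$ norm over directions
of~$\bfq$. The function $\|\calQ-\calQ'\|^2$ is real analytic in the two sets of
cubic constants. By Result~B it vanishes only where they coincide. The
\L ojasiewicz inequality~\cite{loj} therefore gives, on any compact set of stable
cubic tensors, constants $K,\gamma>0$ such that\footnote{This passage from
uniqueness to stability is a general one for analytic inverse problems with
finitely many unknowns; see~\cite{carstea}.}
\begin{equation}
  \label{eq:holder}
  |C-C'|\le K\,\|\calQ-\calQ'\|^{\gamma}.
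\end{equation}

On the $(1,1,1)$ slice, {\it $\gamma$ cannot exceed $1/3$ in a neighbourhood of an
isotropic solid}. To see this, write $C=C_0+\nu C_1$, where $C_0$ is the average
of $C$ and its mirror image in the slice, and $C_1$ is a fixed tensor. The tensor
$C_0$ has a sixfold axis, so it is transversely isotropic. Its correlation matrix
$\calQ_0$ is specified by two prefactors. The reflection reverses $C_1$ and is of
the form~\eqref{eq:g}, so $\calQ$ is even in the coefficient of~$C_1$. Hence
\begin{equation}
  \calQ=\calQ_0+\nu^2\calQ_2(\lambda,\mu,\nu),
\end{equation}
with $\calQ_2$ analytic. At $\nu=0$ the two prefactors are those of
Eq.~\eqref{eq:LMS}, and their Jacobian with respect to $(\lambda,\mu)$ is
nonzero. We can therefore use them, together with~$\nu$, as local coordinates.
Two crystals with equal prefactors and with $\nu=\pm\epsilon$ differ at
order~$\epsilon$, while their correlations differ by~$O(\epsilon^3)$. This proves
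the bound. It also shows that the angular modulation of the slice begins no
earlier than order~$\nu^2$, in line with the near isotropy found
in~\cite{LMS,SM,HM}.

To conclude, the exact correlations of a slice contain much more than two
averaged moduli. They determine every stable cubic crystal, and they determine a
generic solid up to the three-parameter family~\eqref{eq:gauge}. On the $(1,1,1)$
plane of a weakly anisotropic crystal the third constant is present but poorly
conditioned. A $(0,0,1)$ slice, to which Eqs.~\eqref{eq:mirror} apply in two
inequivalent directions, is then the better choice. We have not found the optimal
exponent in Eq.~\eqref{eq:holder}, and Result~A does not cover hexagonal
crystals, whose determinant factorizes. The effects of a finite field of view and
of finite sampling~\cite{HM} on the reconstruction also remain to be quantified.

\end{document}
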